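\documentclass[11pt, leqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true, linkcolor=black, citecolor=black, urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{equation}{section}

\newcommand{\fw}{\varpi}
\newcommand{\tfw}{\widetilde{\fw}}
\newcommand{\seteq}{\mathbin{:=}}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\defn}[1]{\emph{#1}}

\title{Character identities from row operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Jacobi--Trudi-type formula of Okada and Oh--Scrimshaw, which writes an irreducible character in type $C_n$ as a determinant of fundamental characters of increasing rank.
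Starting from the Weyl character formula, we evaluate a single determinant in two ways, once by permuting its rows and once by row reduction.
The same computation gives the analogous formula in type $B_n$ and the classical formula in terms of elementary symmetric polynomials.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Determinants have long served as a bridge between representation theory and combinatorics. The Weyl character formula expresses an irreducible character of a classical Lie algebra as a ratio of two determinants. A Jacobi--Trudi-type formula replaces this ratio by one determinant whose entries are simpler characters, and such a determinant often counts non-intersecting lattice paths by the Lindstr\"om--Gessel--Viennot (LGV) lemma~\cite{Lindstrom73,GV85}.

For $\mathfrak{gl}_n$, the basic example writes a Schur function as a determinant of elementary symmetric functions, which are the characters of single columns~\cite[Sec.~I.3]{Macdonald95}. For $\mathfrak{sp}_{2n}$, the classical analog has differences of elementary symmetric polynomials as its entries~\cite{Weyl39,KT87}, and lattice path proofs of it can be found in~\cite{FK97,AFHS23}. Okada~\cite{Okada89} and, independently, Oh and Scrimshaw~\cite[Thm.~3.8]{OS19} showed that one can have a single fundamental character in each entry, provided the rank grows from one column to the next:
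\begin{equation}
\label{eq:intro}
\ch_n(\lambda) = \det \left[ \ch_{n+j-1}(\fw_{\lambda'_i-i+j}) \right]_{i,j=1}^{\ell}.
\end{equation}
Here $\ch_m$ denotes an irreducible character in type $C_m$, and $\lambda'_1, \dotsc, \lambda'_{\ell}$ are the column heights of $\lambda$.

We know of two earlier proofs of~\eqref{eq:intro}. The proof of Okada and Oh--Scrimshaw begins with King's tableau formula for the characters~\cite{King76}, encodes the tableaux as families of weighted lattice paths, and applies the LGV lemma. The other proof, which is the shorter one and the closest to ours, is due to Nakagawa, Noumi, Shirakawa, and Yamada~\cite{NNSY01}; we follow the account in~\cite[Sec.~2.2]{TY25}. They prove~\eqref{eq:intro} for ratios of minors of a generic matrix $X$, and Goltsblat~\cite[Sec.~2.3]{Goltsblat23} observed that this covers the symplectic characters. Their argument forms the Gauss decomposition $X = X_- X_0 X_+$, identifies the left side with a minor of $X_+$ by the Cauchy--Binet formula, passes to a minor of $X_+^{-1}$ by Jacobi's complementary minor theorem, and computes the entries of $X_+^{-1}$.

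Our main result is a more direct proof of~\eqref{eq:intro} (Theorem~\ref{thm:main}). The fundamental characters are the coefficients of linear relations among the rows of the Weyl alternants. We border these rows by $\ell$ unit columns, chosen so that the determinant is the Weyl numerator of $\lambda$ up to sign. Row reduction by the relations then splits this determinant into the Weyl denominator and the right side of~\eqref{eq:intro}. Beyond the Weyl character formula, we use only cofactor expansion and row operations. In particular, we need no tableaux or paths, no matrix factorization or inverse, no identity between minors, and no product formula for the Weyl denominator.

The ingredients are classical, and our contribution is only to combine them into one step. Lemma~\ref{lemma:permutation} is a signed form of~\cite[Ch.~I, (1.7)]{Macdonald95}. Proposition~\ref{prop:relation} plays the role of the formula for $X_+^{-1}$ in~\cite{NNSY01}. Inserting unit columns to isolate a minor is also the device behind the textbook proof of Jacobi's theorem.

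The remaining sections are arranged as follows.
In Section~\ref{sec:background}, we fix notation and state the Weyl character formula.
In Section~\ref{sec:JT}, we prove~\eqref{eq:intro}.
In Section~\ref{sec:other}, we read off further identities from the same computation.
In Section~\ref{sec:problems}, we close with a question.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}
\label{sec:background}

This section collects our conventions, together with the one fact about partitions that we use.

% ========
\subsection{Partitions}

Throughout, $\lambda = (\lambda_1, \dotsc, \lambda_n)$ is a partition with at most $n$ rows and at most $\ell$ columns, $(\lambda'_1, \dotsc, \lambda'_{\ell})$ is its \defn{conjugate}, and $|\lambda|$ is its number of boxes. Parts equal to $0$ are allowed. Define
\[
s_r \seteq \lambda_{n+1-r} + r \quad (1 \leq r \leq n),
\qquad\qquad
t_i \seteq n + i - \lambda'_i \quad (1 \leq i \leq \ell).
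\]

\begin{lemma}
\label{lemma:permutation}
The sequence $(s_1, \dotsc, s_n, t_1, \dotsc, t_{\ell})$ is a permutation of $1, \dotsc, n+\ell$ of sign $(-1)^{|\lambda|}$.
\end{lemma}

\begin{proof}
The empty partition gives the identity. Adding a box in row $p$ and column $i$ changes $(\lambda_p, \lambda'_i)$ from $(i-1,p-1)$ to $(i,p)$. This interchanges the values $s_{n+1-p} = n+i-p$ and $t_i = n+i-p+1$ and fixes all other entries.
\end{proof}

% ========
\subsection{Characters}

Let $x_1, x_2, \dotsc$ be indeterminates. Set $\phi_r(x) \seteq x^r - x^{-r}$, and define the \defn{alternant}
\[
A(r_1, \dotsc, r_m) \seteq \det \left[ \phi_{r_i}(x_j) \right]_{i,j=1}^m.
\]
Note that $A(1, \dotsc, m) \neq 0$, as it contains the monomial $x_1 x_2^2 \dotsm x_m^m$.

Dominant integral weights in type $C_m$ are identified with partitions $\mu$ having at most $m$ rows, and the fundamental weight $\fw_k$ is the column of height $k$. Let $\ch_m(\mu)$ be the character of the irreducible representation $V(\mu)$ of $\mathfrak{sp}_{2m}$, written in the variables $x_1, \dotsc, x_m$. We put $\ch_m(\fw_0) = 1$, and $\ch_m(\fw_k) = 0$ for $k < 0$. The \defn{Weyl character formula} (see, \textit{e.g.},~\cite[Sec.~24.2]{FH91}) states that
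\begin{equation}
\label{eq:Weyl}
\ch_m(\mu) = \frac{A(\mu_m + 1, \mu_{m-1} + 2, \dotsc, \mu_1 + m)}{A(1, 2, \dotsc, m)}.
\end{equation}
Thus the numerator of $\ch_n(\lambda)$ is $A(s_1, \dotsc, s_n)$. For $0 \leq k \leq m$, the numerator of $\ch_m(\fw_k)$ is the alternant of $1, \dotsc, m+1$ with $m+1-k$ omitted.

% ========
\subsection{Catalan triangle numbers}

The \defn{Catalan triangle numbers} are $\Cat_{(a,b)} \seteq \binom{a+b}{b} - \binom{a+b}{b-1}$, where a binomial coefficient with negative lower index is $0$. Oh and Scrimshaw index the fundamental characters in the same way, by writing
\[
\chi_{(2m-k+1,k)} \seteq \ch_m(\fw_k).
\]

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Jacobi--Trudi-type formula for type $C_n$ characters}
\label{sec:JT}

We begin with the linear relation supplied by the fundamental characters.

\begin{proposition}
\label{prop:relation}
For $1 \leq p \leq m$, we have
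\[
\sum_{k=0}^m (-1)^k \ch_m(\fw_k) \, \phi_{m+1-k}(x_p) = 0.
\]
\end{proposition}

\begin{proof}
The square matrix with rows $\bigl( \phi_r(x_1), \dotsc, \phi_r(x_m), \phi_r(x_p) \bigr)$, for $1 \leq r \leq m+1$, has two equal columns, so its determinant is $0$. Expand it along the last column. By~\eqref{eq:Weyl}, the cofactor of $\phi_{m+1-k}(x_p)$ is $(-1)^k \ch_m(\fw_k) A(1, \dotsc, m)$.
\end{proof}

\begin{theorem}[{\cite{Okada89,OS19}}]
\label{thm:main}
Let $\lambda$ be a dominant integral weight in type $C_n$ with conjugate partition $(\lambda'_1, \dotsc, \lambda'_{\ell})$. Then
\[
\ch_n(\lambda) = \det \left[ \ch_{n+j-1}(\fw_{\lambda'_i-i+j}) \right]_{i,j=1}^{\ell} = \det \left[ \chi_{(a(i,j),b(i,j))} \right]_{i,j=1}^{\ell},
\]
where
\begin{align*}
a(i,j) & = 2\ell - i - j + 2n + 1 - \lambda'_{\ell+1-j},
\\ b(i,j) & = j - i + \lambda'_{\ell+1-j}.
\end{align*}
\end{theorem}

\begin{proof}
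Since $\chi_{(a(i,j),b(i,j))} = \ch_{n+\ell-i}(\fw_{b(i,j)})$, the two matrices are reflections of each other in the antidiagonal. So it suffices to prove the first equality. Let $M$ be the square matrix with rows
\[
M_r \seteq \bigl( \phi_r(x_1), \dotsc, \phi_r(x_n) \bigm| \delta_{r,t_1}, \dotsc, \delta_{r,t_{\ell}} \bigr)
\qquad (1 \leq r \leq n+\ell),
\]
where $\delta$ is the Kronecker delta. We compute $\det M$ in two ways.

First, list the rows in the order $s_1, \dotsc, s_n, t_1, \dotsc, t_{\ell}$. The last $\ell$ columns become a zero block above an identity block, so Lemma~\ref{lemma:permutation} gives
\begin{equation}
\label{eq:first}
\det M = (-1)^{|\lambda|} A(s_1, \dotsc, s_n).
\end{equation}

Second, for $j = \ell, \dotsc, 1$ in turn, put $m = n+j-1$ and replace the row $M_{m+1}$ of $M$ by
\[
\sum_{k=0}^m (-1)^k \ch_m(\fw_k) \, M_{m+1-k}.
\]
This adds to $M_{m+1}$ multiples of the rows above it, so the determinant is unchanged. The new row begins with $n$ zeros by Proposition~\ref{prop:relation}. Its entry in column $n+i$ is $(-1)^k \ch_m(\fw_k)$ for
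\[
k = m + 1 - t_i = \lambda'_i - i + j.
\]
(We have $k \leq m$ since $t_i \geq 1$, and the entry is $0$ if $k < 0$.) The matrix is now block triangular, and hence
\begin{equation}
\label{eq:second}
\det M = A(1, \dotsc, n) \det \left[ (-1)^{\lambda'_i-i+j} \ch_{n+j-1}(\fw_{\lambda'_i-i+j}) \right]_{i,j=1}^{\ell}.
\end{equation}
Taking $(-1)^{\lambda'_i-i}$ out of row $i$ and $(-1)^j$ out of column $j$ produces the factor $(-1)^{|\lambda|}$. Comparing~\eqref{eq:first} with~\eqref{eq:second}, the claim follows from~\eqref{eq:Weyl}.
\end{proof}

\begin{example}
Take $\lambda = \fw_1 + \fw_2 = (2,1)$ in type $C_2$, so that $(s_1, s_2, t_1, t_2) = (2,4,1,3)$. Writing $v_r = \bigl( \phi_r(x_1), \phi_r(x_2) \bigr)$, the row reduction is
\[
M = \left[ \begin{array}{c|cc}
v_1 & 1 & 0 \\
v_2 & 0 & 0 \\ \hline
v_3 & 0 & 1 \\
v_4 & 0 & 0
\end{array} \right]
\longmapsto
\left[ \begin{array}{c|cc}
v_1 & 1 & 0 \\
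v_2 & 0 & 0 \\ \hline
0 & \ch_2(\fw_2) & 1 \\
0 & -\ch_3(\fw_3) & -\ch_3(\fw_1)
\end{array} \right].
\]
The left matrix has determinant $-A(2,4)$. With $z_p = x_p + x_p^{-1}$, we obtain
\begin{align*}
\ch_2(\lambda) & = \ch_2(\fw_2) \ch_3(\fw_1) - \ch_3(\fw_3)
\\ & = (z_1 z_2 + 1)(z_1 + z_2 + z_3) - (z_1 z_2 z_3 + z_1 + z_2 + z_3) = z_1 z_2 (z_1 + z_2).
\end{align*}
In particular, $\dim V(\lambda) = 5 \cdot 6 - 14 = 16$.
\end{example}

\begin{remark}
The variables $x_{n+1}, x_{n+2}, \dotsc$ cancel from the determinant in Theorem~\ref{thm:main} because they never occur in $M$. Moreover, each row operation uses its own instance of Proposition~\ref{prop:relation}. Therefore the theorem still holds if these extra variables are chosen independently in each column of the first matrix.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Other identities}
\label{sec:other}

The evaluation of $\det M$ used nothing about the vectors $\bigl( \phi_r(x_1), \dotsc, \phi_r(x_n) \bigr)$ except the relations among them. We record what it shows in general and deduce three more known formulas.

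\begin{proposition}
\label{prop:general}
Let $v_1, \dotsc, v_{n+\ell}$ be row vectors of length $n$ over a commutative ring. Suppose that for each $1 \leq j \leq \ell$ there is a relation
\[
\sum_{k=0}^{n+j-1} (-1)^k c_k^{(j)} v_{n+j-k} = 0
\]
with $c_0^{(j)} = 1$, and set $c_k^{(j)} = 0$ for $k < 0$. Then
\[
\det(v_{s_1}, \dotsc, v_{s_n}) = \det(v_1, \dotsc, v_n) \det \left[ c^{(j)}_{\lambda'_i-i+j} \right]_{i,j=1}^{\ell}.
\]
\end{proposition}

\begin{proof}
In the derivation of~\eqref{eq:first} and~\eqref{eq:second}, take $v_r$ for the first $n$ entries of $M_r$, and use $c_k^{(j)}$ in place of $\ch_{n+j-1}(\fw_k)$.
\end{proof}

% ========
\subsection{Type $B_n$ characters}

Let $\ch^B_m$ denote an irreducible character in type $B_m$. Let $\tfw_k$ be the weight given by a column of height $k$, with the same conventions as before for $k \leq 0$. The next formula is attributed to Okada~\cite{Okada89} in~\cite[Sec.~8]{OS19}.

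\begin{corollary}
We have
\[
\ch^B_n(\lambda) = \det \left[ \ch^B_{n+j-1}(\tfw_{\lambda'_i-i+j}) \right]_{i,j=1}^{\ell}.
\]
\end{corollary}

\begin{proof}
The Weyl character formula in type $B_m$ is~\eqref{eq:Weyl} with $\phi_r(x) = x^{r-1/2} - x^{-r+1/2}$~\cite[Sec.~24.2]{FH91}. The proof of Proposition~\ref{prop:relation} does not depend on the form of $\phi_r$, so Proposition~\ref{prop:general} applies with $c_k^{(j)} = \ch^B_{n+j-1}(\tfw_k)$.
\end{proof}

% ========
\subsection{Elementary symmetric polynomials and dimensions}

We return to type $C_n$. Let $e_k$ be the $k$-th elementary symmetric polynomial in $x_1^{\pm 1}, \dotsc, x_n^{\pm 1}$, with $e_k = 0$ for $k < 0$. A different choice of relations gives the classical formula of~\cite{Weyl39,KT87}.

\begin{corollary}
\label{cor:classical}
We have
\[
\ch_n(\lambda) = \det \left[ e_{\lambda'_i-i+j} - e_{\lambda'_i-i-j} \right]_{i,j=1}^{\ell}.
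\]
\end{corollary}

\begin{proof}
The Laurent polynomial
\[
P(y) \seteq \prod_{p=1}^n \left( y + y^{-1} - x_p - x_p^{-1} \right) = \sum_{k=0}^{2n} (-1)^k e_k \, y^{n-k}
\]
is invariant under $y \mapsto y^{-1}$. Hence $\phi_j(y) P(y)$ changes sign under this substitution, and reading off its positive powers of $y$ gives
\[
\phi_j(y) P(y) = \sum_{k=0}^{n+j-1} (-1)^k (e_k - e_{k-2j}) \, \phi_{n+j-k}(y).
\]
The left side vanishes at $y = x_1, \dotsc, x_n$, so Proposition~\ref{prop:general} applies with $c_k^{(j)} = e_k - e_{k-2j}$.
\end{proof}

Finally, we recover the dimension formula of~\cite[Sec.~3]{OS19}.

\begin{corollary}
With $a(i,j)$ and $b(i,j)$ as in Theorem~\ref{thm:main}, we have
\[
\dim V(\lambda) = \det \left[ \Cat_{(a(i,j),b(i,j))} \right]_{i,j=1}^{\ell}.
\]
\end{corollary}

\begin{proof}
By the single column case of Corollary~\ref{cor:classical} in type $C_m$, setting every $x_p = 1$ in $\ch_m(\fw_k)$ yields
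\[
\binom{2m}{k} - \binom{2m}{k-2} = \binom{2m+1}{k} - \binom{2m+1}{k-1} = \Cat_{(2m-k+1,k)}.
\]
Now make the same specialization in Theorem~\ref{thm:main}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Open problems}
\label{sec:problems}

Our argument takes place entirely at the level of characters. Each term in the expansion of the determinant in Theorem~\ref{thm:main} is, up to sign, the character of a tensor product. This suggests the following question, which we have not pursued.

\begin{problem}
Realize the row operations of Section~\ref{sec:JT} by maps of $\mathfrak{sp}_{2n}$-modules, so as to obtain a resolution of $V(\lambda)$ by direct sums of tensor products of fundamental representations of $\mathfrak{sp}_{2n}, \dotsc, \mathfrak{sp}_{2(n+\ell-1)}$ restricted to $\mathfrak{sp}_{2n}$.
\end{problem}

\begin{thebibliography}{NNSY01}

\bibitem[AFHS23]{AFHS23}
S.~P. Albion, I.~Fischer, H.~H\"ongesberg, and F.~Schreier-Aigner.
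Skew symplectic and orthogonal characters through lattice paths.
arXiv:2305.11730, 2023.

\bibitem[FH91]{FH91}
W.~Fulton and J.~Harris.
\emph{Representation Theory: A First Course}, volume 129 of Graduate Texts in Mathematics.
Springer, New York, 1991.

\bibitem[FK97]{FK97}
M.~Fulmek and C.~Krattenthaler.
Lattice path proofs for determinantal formulas for symplectic and orthogonal characters.
\emph{J. Combin. Theory Ser. A}, 77:3--50, 1997.

\bibitem[Gol23]{Goltsblat23}
M.~Goltsblat.
Ninth variation of classical group characters of type A--D and Littlewood identities.
\emph{Electron. J. Combin.}, 30(4):Paper 4.9, 2023. arXiv:2111.09359.

\bibitem[GV85]{GV85}
I.~Gessel and G.~Viennot.
Binomial determinants, paths, and hook length formulae.
\emph{Adv. Math.}, 58:300--321, 1985.

\bibitem[Kin76]{King76}
R.~C. King.
Weight multiplicities for the classical groups.
In \emph{Group Theoretical Methods in Physics}, volume 50 of Lecture Notes in Physics, pages 490--499. Springer, Berlin, 1976.

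\bibitem[KT87]{KT87}
K.~Koike and I.~Terada.
Young-diagrammatic methods for the representation theory of the classical groups of type $B_n$, $C_n$, $D_n$.
\emph{J. Algebra}, 107:466--511, 1987.

\bibitem[Lin73]{Lindstrom73}
B.~Lindstr\"om.
On the vector representations of induced matroids.
\emph{Bull. London Math. Soc.}, 5:85--90, 1973.

\bibitem[Mac95]{Macdonald95}
I.~G. Macdonald.
\emph{Symmetric Functions and Hall Polynomials}.
Clarendon Press, Oxford, second edition, 1995.

\bibitem[NNSY01]{NNSY01}
J.~Nakagawa, M.~Noumi, M.~Shirakawa, and Y.~Yamada.
Tableau representation for Macdonald's ninth variation of Schur functions.
In \emph{Physics and Combinatorics 2000}, pages 180--195. World Scientific, 2001.

\bibitem[Oka89]{Okada89}
S.~Okada.
Preprint, 1989. Cited here as reported in~\cite{OS19}.

\bibitem[OS19]{OS19}
S.-j. Oh and T.~Scrimshaw.
Identities from representation theory.
\emph{Discrete Math.}, 342:2493--2541, 2019. Numbering follows arXiv:1805.00113.

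\bibitem[TY25]{TY25}
W.~Takeda and Y.~Yamasaki.
Quadratic relations for ninth variations of Schur functions and application to Schur multiple zeta functions.
arXiv:2508.03150, 2025.

\bibitem[Wey39]{Weyl39}
H.~Weyl.
\emph{The Classical Groups: Their Invariants and Representations}.
Princeton University Press, Princeton, 1939.

\end{thebibliography}

\end{document}
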